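# The Price of Private Information in Joint Replenishment Games Is √2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to share the cost of joint orders among $n$ self-interested retailers whose holding costs and minor setup costs are private. The known allocation rules for this setting lose a factor of order $\sqrt{\log n}$ in the worst case, even at their best equilibrium. We show that one round of reports reduces the loss to a constant, and we determine that constant. For every nondecreasing submodular major setup cost, we give a polynomial-time randomized mechanism that is truthful in dominant strategies, individually rational and free of deficit. Its expected system cost is at most $\sqrt2$ times that of the optimal power-of-two policy. No smaller constant is possible, even for a designer who knows the distribution of the costs and asks only for Bayesian incentive compatibility. One variant balances the budget exactly with ratio $\sqrt2+1/\sqrt n$, and another has a unique Nash equilibrium. In contrast, every anonymous rule that sees only the chosen intervals and charges each order to its participants has an unbounded price of stability.

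**Keywords:** Joint replenishment · Cost sharing · Private information · Submodular setup costs · Mechanism design

## 1 Introduction

In the joint replenishment problem (JRP), several retailers with constant demand rates buy from one supplier over an infinite horizon. Each retailer pays for the stock it holds and for its own part in each order. An order also carries a major setup cost, which the retailers can economize on by ordering together. The centralized problem is well understood. Power-of-two (POT) policies come within about 2% of the optimum [17, 24], and this remains true for any nondecreasing submodular setup cost [9].

When the retailers are separate firms, the major setup cost has to be divided among them. If all parameters are public, cooperative game theory settles the matter: the cost of an optimal POT policy has a core allocation [1, 27]. Computing that allocation, however, takes cost data that a retailer has every reason to misstate.

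He, Sethuraman, Wang and Zhang [16] therefore let each retailer pick its own interval under an announced sharing rule. They proved that equal division has price of stability (PoS) $O(\sqrt{\log n})$ and price of anarchy (PoA) $O(\sqrt n)$, and asked whether other rules coordinate better. Luo and Wang [19] answered this when the holding costs are public, with a weighted proportional sharing (WPS) rule of PoS at most $1.25$. For private holding costs their answer is negative. Their best rule has PoS $O(\sqrt{\log\gamma_d})$, where $\gamma_d$ is the ratio of the extreme holding cost rates, and their lower-bound instance forces PoS $\Omega(\sqrt{\log n})$ on every WPS rule. They left submodular setup costs open.

General cost-sharing theory points in the same direction, since truthful mechanisms that recover their cost must lose a factor $\Omega(\log n)$ even for a single excludable public good [4, 10]. To our knowledge, no bounded guarantee was known for joint replenishment with private holding costs.

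### 1.1 Our Contributions

We add one step to the game: the retailers report their parameters before intervals and payments are fixed. Three questions, treated in Sections 3, 4 and 5, organize the results.

> ***Question 1: If holding costs and minor setup costs are all private, can the loss be bounded by a constant, for every submodular setup cost?***

It can. We introduce the *Doubled-Cost Lottery* (DCL), which is truthful in expectation, individually rational and cost-recovering, and has ratio $\sqrt2$ (Theorem 1). The guarantee holds for every number of retailers and uses no prior. Against the best schedule of any kind, POT or not, the ratio is at most $1/\ln2<1.443$.

DCL optimizes as if the major setup cost were twice as large and charges Clarke payments. To close the resulting deficit, it occasionally makes a retailer buy its orders at a high list price. Retailers react weakly to prices, so each unit of money raised in this way wastes at most one unit of inventory cost. One unit of setup cost thus costs the system at most two, and doubling the setup cost raises the optimum by at most $\sqrt2$. The difficulty is that a retailer's chance of facing the list price must not depend on its own report. We show that the Clarke payments make up for the shortfall this causes.

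> ***Question 2: Can the bill be divided exactly, and can the guarantee hold at every equilibrium?***

DCL may collect a surplus. The variant DCL-b returns it to the retailers, so that the budget balances exactly. Its ratio is at most $\sqrt2+1/\sqrt n$ and always below $1.77$ (Theorem 2). The variant DCL-s makes the truth *strictly* dominant, at an arbitrarily small cost in efficiency and individual rationality (Theorem 3). Its PoA therefore has essentially the same bound. For comparison, every WPS rule has PoA $\Omega(\sqrt n)$ [19].

> ***Question 3: Is $\sqrt2$ the right constant, and is it necessary to change the game?***

No mechanism beats $\sqrt2$ (Theorem 4). This is already so for a fixed major setup cost, no minor setup costs, a known i.i.d. prior, and constraints imposed only in expectation. We also show that the original game cannot be repaired by looking beyond weighted sharing. Every anonymous rule that observes only intervals and charges each order to its participants has PoS $\Omega(\log^{1/4}n)$ (Theorem 5).

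### 1.2 Further Related Work

*Joint Replenishment with Private Information.* Meca et al. [20] and Körpeoğlu et al. [18] study reporting and contribution games in which the firms share one order frequency. In such a model, Güler, Körpeoğlu and Şen [14] prove that efficiency, incentive compatibility, individual rationality and budget balance cannot hold together. Theorems 1, 2 and 4 determine how much efficiency must be given up in large systems when retailers may order at different frequencies.

*Cost-Sharing Mechanisms.* For submodular costs and all-or-nothing demand, the Shapley mechanism [21] approximates the social cost within the harmonic number $\mathcal H_n$ [23]. The Potential Mechanism of Dobzinski and Ovadia [5] extends this bound to multi-parameter valuations. Logarithmic lower bounds are due to Dobzinski et al. [4] and, for Bayesian mechanisms, Fu et al. [10]. These bounds do not carry over to the JRP, because a retailer facing a high price orders less often but keeps paying.

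*Borrowed Ideas.* We use the Vickrey–Clarke–Groves (VCG) mechanism [3, 13], dual prices for the submodular JRP [9, 27], and the random base period of Teo and Bertsimas [26]. Inflating a cost by the shadow price of a budget constraint is the principle of Ramsey–Boiteux pricing [2]. Calibrating an agent's price on the other agents' reports is familiar from prior-free pricing [25]. The residual claimant in Section 4.1 is Faltings's device [8, 15]. Theorem 4 combines Myerson's payment identity [22] with an equal-revenue distribution, as in [4, 10], and adds a lower tail suited to the JRP.

## 2 Preliminaries

**Submodular Joint Replenishment Model.** The retailers are $N=\{1,\dots,n\}$. Retailer $i$ has a private type $(H_i,K_i)$. Here $H_i>0$ is half the product of its holding cost rate and its demand rate, and $K_i\ge0$ is its minor setup cost. An order placed by $S\subseteq N$ incurs the major setup cost $F(S)$. The function $F$ is public, nondecreasing and submodular, with $F(\emptyset)=0$ and $k_i:=F(\{i\})>0$. The model of [16, 19] is the case $F(S)=K_0$ for all $S\neq\emptyset$.

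In a POT policy with base $B$, retailer $i$ orders at the multiples of some $T_i\in\{2^zB:z\in\mathbb Z\}$. We work with the frequencies $f_i=1/T_i$. The sets of retailers that order together are nested, so the system cost per unit of time is

$$C(f)=\sum_{i\in N}c_i(f_i)+\hat F(f),\qquad c_i(f_i)=\frac{H_i}{f_i}+K_if_i,\qquad \hat F(f)=\int_0^\infty F(\{i:f_i\ge t\})\,dt .$$

Let $\mathcal Y=\{y\in\mathbb R^N_{\ge0}:\sum_{i\in S}y_i\le F(S)\text{ for all }S\}$. By Edmonds's greedy theorem [6],

$$\hat F(f)=\max_{y\in\mathcal Y}\,y\cdot f\qquad(f\ge0),$$

and for each ordering of the coordinates one $y$ attains the maximum for all $f$ sorted in that order. Hence $\hat F$ is convex, nondecreasing and positively homogeneous. Moreover $\hat F(f)\ge k_if_i$, and raising $f_i$ by $t$ raises $\hat F$ by at most $k_it$.

**Optimal Centralized Policy.** A retailer that is charged $z\ge0$ per order minimizes $c_i(f_i)+zf_i$. Its best frequency and its total cost are

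$$\phi_i(z)=\sqrt{\frac{H_i}{K_i+z}},\qquad \psi_i(z)=2\sqrt{H_i(K_i+z)} .$$

For $\mu>0$ and $\emptyset\ne S\subseteq N$, drop the POT restriction and define

$$G_\mu(S)=\min\Big\{\sum_{i\in S}c_i(f_i)+\mu\hat F(f)\;:\;f_i>0\text{ for }i\in S,\ f_i=0\text{ for }i\notin S\Big\}.$$

The next two lemmas are standard [9, 26, 27] and are proved in Appendix A.

**Lemma 1.** *The problem $G_\mu(S)$ has a unique minimizer $f$. There is a price vector $y\in\mu\mathcal Y$, supported on $S$, with*

$$f_i=\phi_i(y_i)\ \ (i\in S),\qquad y\cdot f=\mu\hat F(f),\qquad G_\mu(S)=\sum_{i\in S}\psi_i(y_i).$$

*Every $y'\in\mu\mathcal Y$ satisfies $\sum_{i\in S}\psi_i(y'_i)\le G_\mu(S)$.*

The values $K_i+y_i$ form the lexicographically optimal base, with weights $H_i$, of the polymatroid $A\mapsto\mu F(A)+\sum_{i\in A}K_i$ on $S$. They can be computed with polynomially many submodular minimizations [12].

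Except in Section 5.2, the base is $B=2^U$, with $U$ uniform on $[0,1)$ and independent of all types and reports. To *round* a vector $f>0$ is to give retailer $i$ the unique POT interval in $[1/(\sqrt2f_i),\sqrt2/f_i)$. Let $\mathrm{OPT}$ be the expectation, over $B$, of the cost of the best POT policy with base $B$. A retailer's *stand-alone cost* is the same quantity for that retailer alone. Let $\mathrm{OPT}^*$ be the infimum cost over all schedules, and put $\rho=1/(\sqrt2\ln2)\approx1.0201$.

**Lemma 2.** *Rounding multiplies each $c_i(f_i)$, as well as $\hat F(f)$, by exactly $\rho$ in expectation. Moreover $\mathrm{OPT}=\rho\,G_1(N)$, the stand-alone cost of retailer $i$ is $\rho\,\psi_i(k_i)$, and $\mathrm{OPT}^*\ge G_1(N)$.*

**Mechanisms and Efficiency.** A mechanism maps the reported types to a random POT policy and to payments $p_i$ per unit of time. The cost of retailer $i$ is $\mathbb E[c_i(f_i)+p_i]$, where the expectation is over the mechanism's lottery and $B$. A mechanism

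- is *truthful* if the true type minimizes this cost, whatever the others report;
- is *individually rational* if a truthful retailer's cost never exceeds its stand-alone cost;
- is *cost-recovering* if $\mathbb E\sum_ip_i\ge\mathbb E\,\hat F(f)$ for all reports;
- is *budget-balanced* if $\sum_ip_i=\hat F(f)$ in every realization;
- has *ratio* $\alpha$ if $\mathbb E\,C(f)\le\alpha\,\mathrm{OPT}$ under truthful reports.

We may describe a mechanism by unrounded frequencies and payments. It is implemented by rounding the frequencies and multiplying the payments by $\rho$. By Lemma 2, all expected costs and both benchmarks then scale by the same factor. In Section 3 we accordingly compare unrounded costs with $G_1(N)$ and $\psi_i(k_i)$.

## 3 The Doubled-Cost Lottery

We define the mechanism in Section 3.1 and collect the inequalities behind it in Section 3.2. Section 3.3 proves truthfulness and cost recovery, and Section 3.4 bounds the system cost.

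### 3.1 Introducing DCL

All quantities below are computed from the reports. Let $f^S$ be the minimizer of $G_2(S)$, and put

$$P(S)=2\hat F(f^S),\qquad \pi_i=2k_i\,\phi_i(2k_i),\qquad \Pi(S)=\sum_{i\in S}\pi_i .$$

Thus $\pi_i$ is what retailer $i$ spends at the *list price* of $2k_i$ per order. Write $f^*,P,\Pi$ for $S=N$, and $P_{-i},\Pi_{-i}$ for $S=N\setminus\{i\}$. For $n\ge2$ define

$$g_i=G_2(N)-G_2(N\setminus\{i\}),\qquad q_i=g_i-c_i(f_i^*),\qquad a_i=\frac{P_{-i}}{2\,\Pi_{-i}} .$$

The number $q_i$ is the Clarke payment for the doubled cost. The number $a_i$ does not depend on the report of retailer $i$, and Lemma 4 shows that $0<a_i\le\frac12$.

**Definition 1 (DCL).** Each retailer $i$ is treated in one of two ways.

1. *Flat rate.* If $n=1$, or if $\psi_i(k_i)\le(1-a_i)g_i+a_i\psi_i(2k_i)$, it receives frequency $\phi_i(k_i)$ and pays $k_i\phi_i(k_i)$.
2. *Lottery.* Otherwise, with probability $1-a_i$ it receives $f_i^*$ and pays $q_i$. With probability $a_i$ it receives $\phi_i(2k_i)$ and pays $\pi_i$.

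All retailers, including those on the flat rate, order in one joint POT policy.

For example, take $F\equiv1$ on nonempty sets and many retailers with $H_i=1$ and $K_i=0$. Then $f_i^*=\sqrt{n/2}$, and the Clarke payments total only $O(1/\sqrt n)$. Each retailer faces the list price with probability $1/(2\sqrt{n-1})$ and then pays $\sqrt2$. This raises $n/\sqrt{2(n-1)}$, just above the major setup cost $\sqrt{n/2}$.

**Theorem 1.** *For every nondecreasing submodular $F$, DCL is truthful, individually rational and cost-recovering, and its payments are nonnegative. Its system cost satisfies*

$$\mathbb E\,C\;\le\;\rho\,G_2(N)\;\le\;\sqrt2\;\mathrm{OPT}\;\le\;\mathrm{OPT}^*/\ln 2 .$$

*The retailers' total cost, with all payments included, is at most $(3/\sqrt2)\,\mathrm{OPT}$. The mechanism solves $n+1$ instances of $G_2$, so it runs in polynomial time given a value oracle for $F$ and exact real arithmetic.*

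The case $n=1$ is immediate, so we assume $n\ge2$ for the rest of this section.

### 3.2 Structural Properties

We first describe how one retailer reacts to prices. Let $\ell_i(z)=c_i(\phi_i(z))$ be its private cost at price $z$, so that $\psi_i(z)=\ell_i(z)+z\phi_i(z)$. Part (a) says that a price increase wastes no more than it raises.

**Lemma 3.** *For a retailer of type $(H,K)$, and prices at which $\phi$ is finite, the following hold.*

*(a) If $y\le z$, then $0\le\ell(z)-\ell(y)\le z\phi(z)-y\phi(y)$.*

*(b) If $0<s\le1$, then $\psi(z)-\psi(s^2z)\le2(1-s)\,z\phi(z)$.*

*(c) If $a\in[0,1]$ and $\psi(v)\le(1-a)\psi(y)+a\psi(z)$, then $\ell(v)\le(1-a)\ell(y)+a\ell(z)$.*

*Proof.* Since $H/\phi(z)=(K+z)\phi(z)$ and $\phi\psi=2H$, we have

$$\ell(z)=z\phi(z)+2K\phi(z)=\chi(\psi(z)),\qquad\text{where }\ \chi(u)=\frac u2+\frac{2HK}{u}.$$

The function $\chi$ is convex and nondecreasing for $u\ge2\sqrt{HK}$, and $\psi$ is increasing with values in this range. This gives (c) and the first inequality of (a). The second inequality holds because $2K\phi$ is nonincreasing.

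For (b), note that $\psi'=\phi$ and that $\sqrt t\,\phi(t)$ is nondecreasing. Hence

$$\psi(z)-\psi(s^2z)\le\sqrt z\,\phi(z)\int_{s^2z}^z t^{-1/2}\,dt=2(1-s)\,z\phi(z).\qquad\square$$

From now on, $y$ is the price vector of $G_2(N)$ and $r_i=y_if_i^*$. By Lemma 1, $\sum_ir_i=P$ and $c_i(f^*_i)=\ell_i(y_i)$.

**Lemma 4.** *For every retailer $i$:*

*(a) $f_i^*\ge\phi_i(2k_i)$ and $r_i\le\pi_i\le P$. Moreover $P\le\Pi$ and $0<a_i\le\frac12$.*

*(b) $g_i\le\psi_i(y_i)$.*

*(c) $P_{-i}\le P$.*

*Proof.* (a) Since $y\in2\mathcal Y$, we have $y_i\le2k_i$. This gives $f_i^*\ge\phi_i(2k_i)$, and Lemma 3(a) gives $r_i\le\pi_i$. Next, $\pi_i\le2k_if_i^*\le2\hat F(f^*)=P$. Summing $r_i\le\pi_i$ gives $P\le\Pi$. The same argument on $N\setminus\{i\}$ gives $0<P_{-i}\le\Pi_{-i}$.

(b) By Lemma 1, $G_2(N\setminus\{i\})\ge\sum_{j\ne i}\psi_j(y_j)=G_2(N)-\psi_i(y_i)$.

(c) Let $f'=f^{N\setminus\{i\}}$, and let $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. Submodularity of $F$, applied under the integral, gives

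$$\hat F(f^*\vee f')+\hat F(f^*\wedge f')\le\hat F(f^*)+\hat F(f').$$

The vector $f^*\vee f'$ is feasible for $G_2(N)$, and $f^*\wedge f'$ is feasible for $G_2(N\setminus\{i\})$. Their private costs add up to those of $f^*$ and $f'$. Both are therefore optimal, and uniqueness gives $f^*\vee f'=f^*$. So $f'\le f^*$ and $P_{-i}\le P$. $\square$

The probability $a_i$ is calibrated on $P_{-i}$, which may be much smaller than $P$. The next lemma shows that a retailer responsible for such a gap has a large Clarke payment.

**Lemma 5.** $q_i\ge(P-P_{-i})^2/P$.

*Proof.* Let $y'$ be the price vector of $G_2(N\setminus\{i\})$, and let $s=P_{-i}/P\in(0,1]$. Since $y'\in2\mathcal Y$, we have $y'\cdot f^*\le P$. Therefore

$$\sum_{j\ne i}c_j(f_j^*)+s^2P\;\ge\;\sum_{j\ne i}\big(c_j(f_j^*)+s^2y'_jf_j^*\big)\;\ge\;\sum_{j\ne i}\psi_j(s^2y_j')\;\ge\;G_2(N\setminus\{i\})-2(1-s)P_{-i},$$

where the last step uses Lemma 3(b) and Lemma 1. By definition, $q_i=\sum_{j\ne i}c_j(f_j^*)+P-G_2(N\setminus\{i\})$. Hence

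$$q_i\ge(1-s^2)P-2(1-s)sP=(1-s)^2P.\qquad\square$$

### 3.3 Truthfulness and Cost Recovery

**Lemma 6.** *DCL is truthful and individually rational, and its payments are nonnegative.*

*Proof.* Fix the reports of the retailers other than $i$. They determine $a_i$ and the tariff

$$Q_i(t)=\min\Big\{\sum_{j\ne i}c_j(f_j)+2\hat F(f)\;:\;f>0,\ f_i=t\Big\}-G_2(N\setminus\{i\}).$$

Whatever $i$ reports, $q_i=Q_i(f_i^*)$. So its outcome always belongs to the following menu, which does not depend on its report:

- a frequency $t$ at payment $k_it$; or
- a frequency $t$ at payment $Q_i(t)$ with probability $1-a_i$, and a frequency $t'$ at payment $2k_it'$ with probability $a_i$.

For the true type, the best item of the first kind costs $\psi_i(k_i)$. Since $\min_t\,(c_i(t)+Q_i(t))=g_i$, the best item of the second kind costs $(1-a_i)g_i+a_i\psi_i(2k_i)$. A truthful report obtains the cheaper of the two. This proves truthfulness and bounds the retailer's cost by $\psi_i(k_i)$. Finally, $q_i\ge0$ by Lemma 5. $\square$

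In particular, DCL could post this menu and let each retailer choose its own interval from it.

Let $Z$ be the set of retailers on the flat rate. Put $e_i=\max\{0,\phi_i(k_i)-f_i^*\}$ for $i\in Z$, and $e_i=0$ otherwise. By Lemma 4(a), every realized frequency vector $f$ satisfies $f_i\le f_i^*+e_i$. Hence

$$\hat F(f)\le\frac P2+\sum_ik_ie_i. \tag{1}$$

**Lemma 7.** *DCL is cost-recovering.*

*Proof.* Put $\sigma_i=\pi_i/\Pi\in(0,1)$, so that $\sum_i\sigma_i=1$. By (1), it suffices to show that the expected payment of each retailer $i$ is at least $k_ie_i+\sigma_iP/2$.

If $i\in Z$, then by Lemma 4(a) it pays

$$k_i\phi_i(k_i)=k_ie_i+k_i\min\{\phi_i(k_i),f_i^*\}\;\ge\;k_ie_i+\frac{\pi_i}2\;\ge\;k_ie_i+\frac{\sigma_iP}{2}.$$

If $i\notin Z$, put $\gamma_i=1-P_{-i}/P\in[0,1)$. Lemma 5 gives $q_i\ge\gamma_i^2P$. We also have $1-a_i\ge\frac12$ and $\Pi_{-i}=(1-\sigma_i)\Pi$. The expected payment is thus

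$$\begin{aligned}(1-a_i)q_i+a_i\pi_i&\ge\frac P2\Big(\gamma_i^2+(1-\gamma_i)\frac{\sigma_i}{1-\sigma_i}\Big)\\&\ge\frac P2\Big(\gamma_i^2+(1-\gamma_i)(\sigma_i+\sigma_i^2)\Big)\\&\ge\frac P2\Big(\sigma_i+(\gamma_i-\sigma_i)^2\Big)\;\ge\;\frac{\sigma_iP}2 .\end{aligned}$$

The third inequality uses $\gamma_i\sigma_i^2\le\gamma_i\sigma_i$. $\square$

### 3.4 Efficiency

**Lemma 8.** *Under truthful reports, $\mathbb E\,C(f)\le G_2(N)$, and the retailers' total cost is at most $\frac32G_2(N)$.*

*Proof.* We first claim that every retailer satisfies

$$\mathbb E\,c_i(f_i)+k_ie_i\le(1-a_i)\,\ell_i(y_i)+a_i\,\ell_i(2k_i). \tag{2}$$

There are three cases.

- If $i\notin Z$, then (2) is an equality.
- If $i\in Z$ and $e_i=0$, then Lemma 4(b) gives $\psi_i(k_i)\le(1-a_i)\psi_i(y_i)+a_i\psi_i(2k_i)$. Lemma 3(c) now gives (2).
- If $i\in Z$ and $e_i>0$, the left side of (2) equals $\psi_i(k_i)-k_if_i^*$. This is at most $c_i(f_i^*)=\ell_i(y_i)$, and $\ell_i(y_i)\le\ell_i(2k_i)$.

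By Lemma 3(a), the right side of (2) is at most $c_i(f_i^*)+a_i(\pi_i-r_i)$. Summing over $i$, and using (1) and $\sum_ic_i(f_i^*)=G_2(N)-P$, we obtain

$$\mathbb E\,C(f)\le G_2(N)-\frac P2+\sum_ia_i(\pi_i-r_i).$$

The numbers $\pi_i-r_i$ are nonnegative and sum to $\Pi-P$. By parts (a) and (c) of Lemma 4, each $i$ has

$$a_i(\Pi-P)\le a_i(\Pi-\pi_i)=\frac{P_{-i}}2\le\frac P2 .$$

Consequently

$$\sum_ia_i(\pi_i-r_i)\le\frac P2, \tag{3}$$

which proves the first claim.

For the second claim, Lemmas 4(b) and 3(a) bound the cost of retailer $i$ by

$$\psi_i(y_i)+a_i\big(\psi_i(2k_i)-\psi_i(y_i)\big)\le\psi_i(y_i)+2a_i(\pi_i-r_i).$$

By (3), the total is at most $G_2(N)+P$. Since $\psi_i(y_i)=2(K_i+y_i)f_i^*\ge2r_i$, we have

$$P\le G_2(N)/2, \tag{4}$$

and the claim follows. $\square$

*Proof of Theorem 1.* Divide the minimizer of $G_1(N)$ by $\sqrt2$. Each $c_i$ grows by a factor of at most $\sqrt2$, and the doubled setup cost of the new vector is $\sqrt2$ times the original setup cost. Hence $G_2(N)\le\sqrt2\,G_1(N)$. The theorem now follows from Lemmas 2, 6, 7 and 8, together with $\sqrt2\rho=1/\ln2$. $\square$

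## 4 Developing Balanced and Robust Variants

This section removes the surplus from DCL and then removes its untruthful equilibria. We assume $n\ge2$. The proofs are in Appendix B.

### 4.1 DCL-b: Exact Budget Balance

DCL-b draws a retailer $r$ uniformly at random and runs DCL on the others. Retailer $r$ collects their payments and pays the whole major setup cost. Once their intervals are realized, $r$ is given the POT interval that minimizes its reported private cost plus $\hat F$.

The system loses at most the stand-alone cost of $r$. On average this is small, because cooperation can reduce the total cost by a factor of at most $\sqrt n$.

**Theorem 2.** *DCL-b is truthful, individually rational and budget-balanced. Its ratio is at most*

$$\beta_n=\sqrt2+\frac1{\sqrt n}-\frac1{\sqrt2\,n}\;\le\;\frac5{2\sqrt2}\;<\;1.77 .$$

The net payment of $r$ may be negative, since $r$ keeps the surplus.

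### 4.2 DCL-s: A Unique Equilibrium

A retailer's order frequencies at two different prices identify its type. DCL-s uses this to make every misreport costly. Fix $\varepsilon\in(0,1)$ and proceed as in DCL-b, except that with probability $\delta=\varepsilon/\sqrt{2n}$ the run of DCL is replaced by a *test*. The test draws $z\in\{1,2\}$ uniformly and gives each $j\ne r$ the frequency $\phi_j(zk_j)$ at a price of $zk_j$ per order.

**Theorem 3.** *Under DCL-s, truthful reporting is strictly dominant, so it is the unique Nash equilibrium. The mechanism is budget-balanced, and no truthful retailer's cost exceeds $1+\varepsilon$ times its stand-alone cost. The price of anarchy is at most $\beta_n+\varepsilon$.*

## 5 Limits of Coordination Under Information Constraints

Both lower bounds use the model of [16, 19] with $K_0=1$. The proofs are in Appendix C.

### 5.1 Lower Bound for General Mechanisms

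The hard distribution has two parts. The larger retailers account for almost all of the holding cost, but they follow an equal-revenue law, which yields little revenue. Below them lies a long tail of small retailers. It rules out a flat membership fee, and each unit of revenue obtained by distorting its intervals wastes almost one unit of holding cost. The doubling in DCL is thus forced.

**Theorem 4.** *For all $\varepsilon>0$ and $\kappa\ge1$, there are $n$ and a distribution $\mathcal D$ with the following property. Let $K_i=0$, and let the $H_i$ be drawn independently from $\mathcal D$. Consider a mechanism, possibly with negative payments, that*

1. *is Bayesian incentive compatible;*
2. *gives each type an interim expected cost of at most $\kappa$ times its stand-alone cost;*
3. *recovers the major setup cost in expectation over the types.*

*Then $\mathbb E\,C\ge(\sqrt2-\varepsilon)\,\mathbb E\,\mathrm{OPT}$. The same holds for mechanisms that use arbitrary schedules, with $\mathrm{OPT}^*$ in place of $\mathrm{OPT}$.*

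So the ratio in Theorem 1 is optimal, and the ratio in Theorem 2 is optimal as $n\to\infty$. By the revelation principle, the bound also applies to every Bayes–Nash equilibrium of every cost-recovering game in which a retailer can order alone.

### 5.2 Rules That Observe Only Intervals

We return to the game of [16, 19]. The base $B$ is fixed, each retailer chooses any POT interval $T_i$, and a rule assigns shares $x_i(T)\ge0$ that sum to $1/T_{\min}$. We call the rule

- *anonymous* if $T_i=T_j$ implies $x_i(T)=x_j(T)$;
- *local* if $\sum_{i\in S}x_i(T)\le1/\min_{i\in S}T_i$ for every nonempty $S$.

A rule that divides each order among its participants is local. Anonymity is the natural symmetry requirement when demand rates are equal and all other parameters are private. The shares may otherwise depend on $T$ in any way.

**Theorem 5.** *For every $M\ge2$ there is an instance with $n=M+M^2$ retailers and equal demand rates that has the following property. For every base $B$ and every anonymous local rule, each pure Nash equilibrium costs at least $(\ln M)^{1/4}/19$ times the optimal POT cost.*

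The instance contains a crowd of small retailers that must order at a moderate frequency. Under an anonymous local rule anyone can join that crowd almost for free, so nobody will finance more frequent orders.

## 6 Conclusion

The unbounded losses previously associated with private holding costs come from the form of the sharing rule. Once retailers may report their costs, the optimal worst-case ratio is exactly $\sqrt2$. It is the same for a single fixed setup cost as for all submodular setup costs, and the same in dominant strategies as with a known prior.

Several questions remain. We do not know whether the ratio $\sqrt2$ is attainable for every $n$ with exact budget balance, particularly if all payments must be nonnegative. Our mechanisms use lotteries, and the best deterministic ratio is open. It would also be useful to cover subadditive setup costs, such as those of vehicle routing.

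## A Missing Proofs in Section 2

### A.1 Proof of Lemma 1

The objective is strictly convex in $(f_i)_{i\in S}$ and tends to infinity when a coordinate tends to $0$ or $\infty$. So it has a unique minimizer $f$.

On these coordinates, $\mu\hat F$ is the support function of the vectors in $\mu\mathcal Y$ that are supported on $S$. Its subgradients at $f$ are the vectors $y$ among them with $y\cdot f=\mu\hat F(f)$ [11]. Optimality gives such a $y$ with $-H_i/f_i^2+K_i+y_i=0$ for all $i\in S$. Thus $f_i=\phi_i(y_i)$, and

$$G_\mu(S)=\sum_{i\in S}\big(c_i(f_i)+y_if_i\big)=\sum_{i\in S}\psi_i(y_i).$$

For any $y'\in\mu\mathcal Y$ we have $G_\mu(S)\ge\sum_{i\in S}(c_i(f_i)+y'_if_i)\ge\sum_{i\in S}\psi_i(y_i')$. $\square$

### A.2 Proof of Lemma 2

If $T_i$ is the rounded interval, then $\log_2(T_if_i)$ is uniform on $[-\frac12,\frac12)$. Since $\int_{-1/2}^{1/2}2^{\pm v}\,dv=\rho$, we get $\mathbb E\,T_i=\rho/f_i$ and $\mathbb E[1/T_i]=\rho f_i$. Rounding preserves the order of the coordinates, so a single vector of $\mathcal Y$ evaluates $\hat F$ at $f$ and at all its roundings. This proves the first claim, and with it $\mathrm{OPT}\le\rho\,G_1(N)$.

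Let $y$ be the price vector of $G_1(N)$. An order placed by $S$ has major setup cost at least $\sum_{i\in S}y_i$. Any schedule therefore costs at least as much as $n$ separate single-retailer problems with setup costs $K_i+y_i$.

Over all schedules, problem $i$ has the economic order quantity value $\psi_i(y_i)$ [7], which gives $\mathrm{OPT}^*\ge G_1(N)$. Over POT intervals with base $B$, it is solved by rounding $\phi_i(y_i)$, at expected cost $\rho\,\psi_i(y_i)$. Hence $\mathrm{OPT}\ge\rho\,G_1(N)$. The stand-alone cost is the case of one retailer. $\square$

## B Missing Proofs in Section 4

Both proofs use the bound

$$\sum_i\psi_i(k_i)\le\sqrt n\,G_1(N). \tag{5}$$

To see this, note that $(k_i/n)_{i\in N}\in\mathcal Y$, because $\sum_{i\in S}k_i/n\le\max_{i\in S}k_i\le F(S)$. Since $\psi_i(k_i)\le\sqrt n\,\psi_i(k_i/n)$, Lemma 1 gives (5).

### B.1 Proof of Theorem 2

The budget balances by construction. Fix $r$. The other retailers face DCL, which is truthful and individually rational for them. The report of $r$ does not affect their intervals or payments. It is used only to minimize the cost that $r$ itself bears, so the truth is optimal for $r$.

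One candidate for $r$ is its best stand-alone interval. Adding it to the schedule increases the expected system cost by at most $\rho\,\psi_r(k_r)$. By Lemma 7, the other retailers' payments cover their own expected major setup cost. So the expected cost of $r$ is at most $\rho\,\psi_r(k_r)$, which is individual rationality. By Theorem 1, the expected system cost given $r$ is at most

$$\rho\,\big(G_2(N\setminus\{r\})+\psi_r(k_r)\big).$$

Setting coordinate $r$ of $f^*$ to zero shows that $G_2(N\setminus\{r\})\le G_2(N)-c_r(f_r^*)$. By (4), $\sum_rc_r(f_r^*)\ge G_2(N)/2$. Averaging over $r$ and using (5), the expected system cost is at most

$$\rho\Big(1-\frac1{2n}\Big)G_2(N)+\frac{\rho\,G_1(N)}{\sqrt n}\;\le\;\beta_n\,\mathrm{OPT}.$$

Finally, $\sqrt2+t-t^2/\sqrt2$ is maximized at $t=1/\sqrt2$, where it equals $5/(2\sqrt2)$. $\square$

### B.2 Proof of Theorem 3

Truthful reporting is optimal in every branch of the mechanism. Retailer $j$ undergoes each of the two tests with positive probability, and in test $z$ its unique best frequency is $\phi_j(zk_j)$. A report $(H',K')$ obtains this frequency in both tests only if

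$$\frac{K'+zk_j}{H'}=\frac{K_j+zk_j}{H_j}\qquad\text{for }z=1,2 .$$

Subtracting the two equations gives $H'=H_j$, and then $K'=K_j$. Every false report is therefore strictly worse, whatever the others report.

The budget balances as in DCL-b. In a test, the payments cover the major setup cost of the tested retailers, since $\hat F(f)\le\sum_jk_jf_j$. So the cost of $r$ is again at most its stand-alone cost. A tested retailer's cost is at most $\rho\,\psi_j(2k_j)\le\sqrt2\,\rho\,\psi_j(k_j)$. Overall, each retailer's cost is within a factor $1+\delta\le1+\varepsilon$ of its stand-alone cost.

Summing the retailers' costs and using (5), the system cost in a test is at most $\sqrt{2n}\,\mathrm{OPT}$. The ratio is thus at most $\beta_n+\delta\sqrt{2n}=\beta_n+\varepsilon$. $\square$

## C Missing Proofs in Section 5

### C.1 Proof of Theorem 4

*The distribution.* Fix $a\in(0,\frac12)$ and $n>M>1$. Put $\lambda=a/(1-a)<1$ and $z_0=(M^{1-a}/n)^{1/a}<1/M$. Let $\mathcal D$ be supported on $[z_0,1]$, with

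$$n\Pr[H_i\ge z]=\begin{cases}M^{1-a}z^{-a},&z_0\le z\le1/M,\\ 1/z,&1/M\le z\le1 .\end{cases}$$

It has an atom of mass $1/n$ at $1$ and a density elsewhere. Let $w(z)$ be the ratio of $\Pr[H_i>z]$ to the density, and set $w(1)=0$. Then $w(z)=z/a$ for $z<1/M$, and $w(z)=z$ for $1/M<z<1$.

Let $W$ be the sum of those $H_i$ that are at least $1/M$, and put $L=1+\ln M$. Direct integration gives

$$\mathbb E\,W=L,\qquad\operatorname{Var}W\le2,\qquad\mathbb E\sum_iH_i=L+\int_{z_0}^{1/M}aM^{1-a}z^{-a}\,dz\le L+1 .$$

Since $|\sqrt W-\sqrt L|\le|W-L|/\sqrt L$, we have $\mathbb E\sqrt W\ge\sqrt L-\sqrt{2/L}$. Also $\mathrm{OPT}=2\rho\sqrt{\sum_iH_i}$, so $\mathbb E\,\mathrm{OPT}\le2\rho\sqrt{L+1}$.

*The incentive constraints.* We may assume that $\mathbb E\,C$ is finite. Let $u_i(z)$ and $t_i(z)$ be the expected cost and the expected interval of retailer $i$, given $H_i=z$. For $z<z'$, incentive compatibility gives

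$$(z'-z)\,t_i(z')\le u_i(z')-u_i(z)\le(z'-z)\,t_i(z).$$

Hence $u_i(z)=u_i(z_0)+\int_{z_0}^zt_i$. By Fubini's theorem and condition 2,

$$\mathbb E\,u_i(H_i)=u_i(z_0)+\mathbb E[w(H_i)T_i]\le2\kappa\rho\sqrt{z_0}+\mathbb E[w(H_i)T_i].$$

Condition 3 says that $\sum_i\mathbb E\,u_i(H_i)\ge\mathbb E\,C$. Therefore

$$\begin{aligned}\mathbb E\,C&\ge(1+\lambda)\,\mathbb E\,C-\lambda\sum_i\mathbb E\,u_i(H_i)\\&\ge\mathbb E\Big[\sum_i\big((1+\lambda)H_i-\lambda w(H_i)\big)T_i+\frac{1+\lambda}{T_{\min}}\Big]-2\kappa\rho\,n\sqrt{z_0}.\end{aligned}$$

Since $1+\lambda=\lambda/a$, the coefficient of $T_i$ is zero when $H_i<1/M$. It is at least $H_i$ when $H_i>1/M$. The expression in brackets is thus almost surely at least $WT_{\min}+(1+\lambda)/T_{\min}$.

The interval $T_{\min}$ is a POT multiple of $B$, and $B$ is independent of $W$. By Lemma 2 for a single retailer, the conditional expectation of the last expression given $W$ is at least $2\rho\sqrt{(1+\lambda)W}$. We conclude that

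$$\frac{\mathbb E\,C}{\mathbb E\,\mathrm{OPT}}\ge\frac{\sqrt{1+\lambda}\,\big(\sqrt L-\sqrt{2/L}\big)-\kappa\,n\sqrt{z_0}}{\sqrt{L+1}} .$$

For fixed $M$, the term $n\sqrt{z_0}$ is proportional to $n^{1-1/(2a)}$ and tends to $0$ as $n\to\infty$. Letting $n\to\infty$, then $M\to\infty$, and finally $a\uparrow\frac12$, the right side tends to $\sqrt2$.

*Arbitrary schedules.* Define $T_i$ as the holding cost of retailer $i$ divided by $H_i$. Let $\nu$ be the long-run frequency of joint orders, which replaces $1/T_{\min}$ in $C$. Equal spacing minimizes the holding cost for a given number of orders, so $T_i\ge1/\nu$ for all $i$. The expression in brackets is then at least

$$W/\nu+(1+\lambda)\nu\ge2\sqrt{(1+\lambda)W}.$$

Since $\mathrm{OPT}^*=2\sqrt{\sum_iH_i}$, the same calculation applies, with $\kappa\rho$ in place of $\kappa$ in the vanishing term. $\square$

### C.2 Proof of Theorem 5

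Put $L=\sum_{j\le M}1/j$ and $m=M^2$, so that $\max\{1,\ln M\}\le L\le M$. There are $M$ *large* retailers, with $H_j=1/j$ and $K_j=0$ for $j=1,\dots,M$. There are also $m$ *small* retailers, with $H_i=K_i=\sqrt L/m$.

Give the large retailers the POT interval nearest to $1/\sqrt L$, and the small ones the POT interval nearest to $1$. The large retailers together with the major setup cost then cost at most $3\sqrt{L/2}$, and so do the small retailers. The optimal POT cost is therefore at most $3\sqrt{2L}$.

Let $T$ be a pure Nash equilibrium of cost $\alpha\sqrt L$. The small retailers alone cost at least $2\sqrt L$, so $\alpha\ge2$. It suffices to prove $\alpha\ge L^{1/4}/\sqrt{20}$, because $3\sqrt2\cdot\sqrt{20}<19$. We may thus assume $\alpha^2\le\sqrt L$.

At least $m/2$ small retailers have $T_i+1/T_i\le2\alpha$. At most $2\log_2(2\alpha)+1\le4\alpha$ POT intervals satisfy this inequality. So some interval $t$ with $t+1/t\le2\alpha$ is used by at least $m/(8\alpha)$ retailers. By locality and anonymity, a retailer that switches to $t$ pays a share of at most

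$$\frac{8\alpha}{mt}\le\frac{16\alpha^2}{m}\le\frac{16\sqrt L}{m}. \tag{6}$$

Suppose that $1/T_{\min}>20\alpha$, and let $S$ be the set of retailers that use $T_{\min}$. Then $T_{\min}<t$. We show that some member of $S$ gains by switching to $t$.

- Suppose $S$ contains a small retailer. Its minor setup cost alone exceeds $20\alpha\sqrt L/m$. By (6), switching to $t$ would cost it at most $(2\alpha+16)\sqrt L/m\le10\alpha\sqrt L/m$.
- Otherwise $S$ contains only large retailers, and its largest index $j$ satisfies $j\ge|S|$. By locality, the retailers outside $S$ pay at most $1/(2T_{\min})$ in total. By anonymity, retailer $j$ then pays at least $1/(2jT_{\min})>10\alpha/j$. By (6) and $j\sqrt L\le m$, switching to $t$ would cost it at most $(2\alpha+16)/j\le10\alpha/j$.

Both cases contradict equilibrium, so $T_{\min}\ge1/(20\alpha)$. The holding cost of the large retailers now gives $\alpha\sqrt L\ge L/(20\alpha)$, that is, $\alpha\ge L^{1/4}/\sqrt{20}$. $\square$
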